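\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\FO{{\mathbb F\mathcal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
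\newcommand{\id}{\mathrm{id}}

\title{\textbf{Quantum Cuntz--Krieger Algebras Are Cuntz--Pimsner Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every quantum Cuntz--Krieger family satisfies the local relations of Brannan, Hamidi, Ismert, Nelson and Wasilewski. Their quotient map from the quantum Cuntz--Krieger algebra $\cO(\cG)$ onto the Cuntz--Pimsner algebra $\cO_{E_\cG}$ is therefore an isomorphism, contrary to a claim in the literature. We then remove their hypotheses of complete positivity and absence of sources, and identify $\cO(\cG)$, for every directed quantum graph $\cG$, with the C*-algebra of an explicit finite graph. We also study the quotient map $\FO(\cG)\to\cO(\cG)$ from the free quantum Cuntz--Krieger algebra. It is an isomorphism for every complete quantum graph, and a $KK$-equivalence for a class that includes all regular tracial quantum graphs on a matrix algebra. In general, both properties are undecidable.
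\end{abstract}

\section*{Introduction}

A directed quantum graph is a triple $\cG=(B,\psi,A)$, in which a finite-dimensional C*-algebra $B$ with a $\delta$-form $\psi$ replaces the vertex set and a Schur idempotent map $A\colon B\to B$ replaces the adjacency matrix. Brannan, Eifler, Voigt and Weber \cite{BEVW22} attached to $\cG$ the free quantum Cuntz--Krieger algebra $\FO(\cG)$, which is generated by the entries of certain matrix partial isometries. For classical graphs and their amplifications they showed that it is $KK$-equivalent to the usual Cuntz--Krieger algebra. For complete quantum graphs with $\delta^2\in\mathbb N$ they used monoidal equivalence of quantum groups to show that it is a Cuntz algebra.

In \cite{BHINW23}, Brannan, Hamidi, Ismert, Nelson and Wasilewski added a unit relation and obtained the quantum Cuntz--Krieger algebra $\cO(\cG)$. Their main theorem assumes that $A$ is completely positive and that $\cG$ has no quantum sources. It identifies the Cuntz--Pimsner algebra $\cO_{E_\cG}$ of the quantum edge correspondence with the quotient of $\cO(\cG)$ by further, ``local'' relations. They left open whether this quotient can be proper. The local algebra has since been studied in \cite{KW24,HIN25,Is26}, and $\cO(\cG)$ itself was computed for a quantum Cayley graph in \cite{Ju26}. Hamidi, Ismert and Nelson \cite{HIN25} assert that the quotient is proper for certain quantum graphs with sinks.

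In this paper we show that the quotient is never proper, and we compute $\cO(\cG)$ with no assumption on $\cG$. The result is
\[
 \cO(\cG)\cong\cO_{E_{\cG_0}}\cong C^*(\Gamma^+),
\]
where $\cG_0$ is obtained by deleting some matrix blocks of $B$, and $\Gamma^+$ is a finite classical graph determined by the sizes of the remaining blocks and the Kraus ranks of $A$ between them. Under the hypotheses of \cite{BHINW23} one has $\cG_0=\cG$.

In Section~\ref{sec:local} we prove that the local relations hold automatically (Theorem~\ref{thm:local}). A quantum Cuntz--Krieger family determines a unital completely positive map on $B$, and the partial isometry relation forces equality in the Schwarz inequality for this map. Remark~\ref{rem:HIN} explains the conflict with \cite{HIN25}.

In Section~\ref{sec:general} we construct $\cG_0$ and $\Gamma^+$ and prove the two isomorphisms above (Theorems~\ref{thm:core} and~\ref{thm:graph}). It follows that $\cO(\cG)$ is always nuclear, and that its $K$-theory and simplicity can be read off from an integer matrix. This matrix was used by Kumar and Wasilewski \cite{KW24} to study KMS states on the local algebra. When $B$ has a single block, the Morita equivalence class of the local algebra was known from work of Marrero and Muhly \cite{MM06}, as observed in \cite{HIN25}.

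In Section~\ref{sec:free} we ask whether the unit relation can be removed as well. For quantum graphs that we call balanced, the quotient map $q\colon\FO(\cG)\to\cO(\cG)$ is a $KK$-equivalence, and a linear condition decides whether it is an isomorphism (Theorem~\ref{thm:balanced}). Using a theorem of Slofstra \cite{Sl20}, we show that no algorithm decides either property for general quantum graphs (Theorem~\ref{thm:undecidable}).

Section~\ref{sec:examples} contains examples. We prove that the free algebra of a complete quantum graph is $\cO_{\dim B}$ for every $\delta$-form, which settles the case $\delta^2\notin\mathbb N$ left open in \cite{BEVW22} and \cite[Section 4.1]{BHINW23}. We also give a quantum graph on $M_2(\bC)$ for which $\FO(\cG)$ and $\cO(\cG)$ have different $K$-theory.

\section{Preliminaries}

\subsection{Quantum graphs}

Write $B=\bigoplus_{a=1}^d B_a$, where $B_a=M_{N_a}(\bC)$ has unit $1_a$. Let $m$ be the multiplication map of $B$. Throughout, $\psi$ is a \emph{$\delta$-form}: a faithful state such that $mm^*=\delta^2\id$ for the inner product $\psi(x^*y)$. We choose matrix units $e^{(a)}_{ij}$ in which the density matrices $\rho_a$ of $\psi$ are diagonal, with entries $\rho_{a,i}$. Then $\sum_i\rho_{a,i}^{-1}=\delta^2$ for every $a$. By \cite[Lemma 3.2]{BEVW22}, the \emph{adapted matrix units} $f^{(a)}_{ij}=(\rho_{a,i}\rho_{a,j})^{-1/2}e^{(a)}_{ij}$ satisfy
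\begin{equation}\label{eq:units}
 m^*(f^{(a)}_{ij})=\sum_k f^{(a)}_{ik}\otimes f^{(a)}_{kj},\qquad
 f^{(a)}_{ij}f^{(b)}_{kl}=\delta_{a=b}\,\delta_{j=k}\,\rho_{a,j}^{-1}f^{(a)}_{il}.
\end{equation}
Taking adjoints in the identity $m(x^*\otimes1)=x^*m$ gives
\begin{equation}\label{eq:module}
 m^*(xy)=(x\otimes 1)m^*(y)\qquad (x,y\in B).
\end{equation}

Let $D$ be a C*-algebra with multiplication map $\mu_D$. For linear maps $\theta,\eta\colon B\to D$ put
\[
 \theta\star\eta:=\mu_D(\theta\otimes\eta)m^*,\qquad \theta^*(x):=\theta(x^*)^*,\qquad
 [\theta]_a:=\big[\theta(f^{(a)}_{ij})\big]_{i,j}\in M_{N_a}(D).
\]
Then $[\theta\star\eta]_a=[\theta]_a[\eta]_a$ and $[\theta^*]_a=[\theta]_a^*$. By Choi's theorem \cite[Theorem 3.14]{Pa02}, $\theta$ is completely positive if and only if every $[\theta]_a$ is positive.

A \emph{directed quantum graph} is a triple $\cG=(B,\psi,A)$ in which $A\colon B\to B$ is linear and $A\star A=\delta^2A$. Equivalently, every $\delta^{-2}[A]_a$ is idempotent. We write
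\[
 A_{ab}\colon B_a\to B_b,\qquad A_{ab}(x)=1_bA(x).
\]
The block $B_a$ is a \emph{quantum source} if $A_{ab}=0$ for all $b$, and $B_b$ is a \emph{quantum sink} if $A_{ab}=0$ for all $a$.

\subsection{Quantum Cuntz--Krieger families}

Given a linear map $s\colon B\to D$, we write
\[
 \pi_s:=\delta^2\,s\star s^*,\qquad S_a:=[s]_a,\qquad P_a:=S_aS_a^*=\delta^{-2}[\pi_s]_a .
\]
Since $P_a\geq0$, the map $\pi_s$ is always completely positive. In this notation, the relations of \cite[Definitions 3.1 and 3.4]{BHINW23} are as follows, with $x,y$ ranging over $B$:
\begin{align}
 s\star s^*\star s&=s,\tag{QCK1}\label{Q1}\\
 s^*\star s&=\delta^{-2}\pi_sA,\tag{QCK2}\label{Q2}\\
 \pi_s(1)&=1_D,\tag{QCK3}\label{Q3}\\
 \pi_s(x)s(y)&=s(xy),\tag{LQCK1}\label{L1}\\
 s^*(x)s(y)&=\delta^{-4}\pi_s(A(xy)).\tag{LQCK2}\label{L2}
\end{align}
The first two say that each $S_a$ is a partial isometry with $S_a^*S_a=\delta^{-2}[\pi_sA]_a$.

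We call $s$ a \emph{free family} if it satisfies \eqref{Q1} and \eqref{Q2}. If $D$ is unital and \eqref{Q3} also holds, it is a \emph{quantum Cuntz--Krieger family}. It is a \emph{local family} if it satisfies \eqref{L1}, \eqref{L2} and \eqref{Q3}. Composing the local relations with $m^*$ shows that local families are quantum Cuntz--Krieger families.

The C*-algebra $\FO(\cG)$ is generated by a universal free family, and $\cO(\cG)$ by a universal quantum Cuntz--Krieger family. Either may be zero. We denote the canonical surjection by $q\colon\FO(\cG)\to\cO(\cG)$.

The \emph{quantum edge correspondence} $E_\cG$ is the $B$-subbimodule of $B\otimes B$ generated by $\epsilon_\cG=\delta^{-2}(\id\otimes A)m^*(1)$, with inner product $\langle x\otimes y,x'\otimes y'\rangle=\psi(x^*x')y^*y'$. The following is the result that we strengthen.

\begin{theorem}[{\cite[Theorem 3.6]{BHINW23}}]\label{thm:BHINW}
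Suppose that $A$ is completely positive and $\cG$ has no quantum sources. Let $t_{E_\cG}\colon E_\cG\to\cO_{E_\cG}$ be the canonical map. Then $x\mapsto\delta^{-1}t_{E_\cG}(x\cdot\epsilon_\cG)$ is a local family that generates $\cO_{E_\cG}$, and every local family is its image under a $*$-homomorphism.
\end{theorem}

\subsection{Graph C*-algebras}

Let $\Gamma$ be a finite directed graph, possibly with multiple edges, in which every vertex receives an edge. An edge $\alpha$ goes from $o(\alpha)$ to $r(\alpha)$. As in \cite{Ra05}, a \emph{Cuntz--Krieger $\Gamma$-family} $(p,t)$ consists of mutually orthogonal projections $p_a$ and elements $t_\alpha$ such that
\[
 t_\alpha^*t_\alpha=p_{o(\alpha)},\qquad \sum_{r(\alpha)=a}t_\alpha t_\alpha^*=p_a .
\]
These relations imply $t_\alpha^*t_\beta=0$ for $\alpha\neq\beta$. The universal family generates $C^*(\Gamma)$, whose unit is $\sum_ap_a$. There is a family on $\ell^2$ in which every $p_a$ has infinite rank.

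\section{The local relations}\label{sec:local}

The next lemma is an application of Choi's multiplicative domain argument \cite{Ch74}.

\begin{lemma}\label{lem:schwarz}
Let $\pi\colon B\to D$ be completely positive, with $\|\pi(1)\|\leq1$ and $\pi\star\pi=\delta^2\pi$. Then $\pi$ is a $*$-homomorphism.
\end{lemma}
\begin{proof}
Put $\Delta(x,y):=\pi(x^*y)-\pi(x)^*\pi(y)$. The Schwarz inequality for completely positive contractions gives $\Delta(x,x)\geq0$. By \eqref{eq:units}, for all $a$ and $i$,
\[
 \sum_k\Delta(f^{(a)}_{ki},f^{(a)}_{ki})
 =\Big(\sum_k\rho_{a,k}^{-1}\Big)\pi(f^{(a)}_{ii})-\sum_k\pi(f^{(a)}_{ik})\pi(f^{(a)}_{ki})
 =(\delta^2\pi-\pi\star\pi)(f^{(a)}_{ii})=0 .
\]
Each summand on the left is positive, hence zero. For any state $\omega$ on $D$, the positive semidefinite form $\omega\circ\Delta$ thus has a basis of null vectors, and so vanishes by the Cauchy--Schwarz inequality. Therefore $\Delta=0$.
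\end{proof}

\begin{theorem}\label{thm:local}
Let $\cG$ be a directed quantum graph, and let $s\colon B\to D$ be a free family with $\|\pi_s(1)\|\leq1$. Then $\pi_s$ is a $*$-homomorphism, $s$ satisfies \eqref{L1} and \eqref{L2}, and $\pi_s(1)$ is a unit for $C^*(s(B))$. In particular, every quantum Cuntz--Krieger family is local.
\end{theorem}
\begin{proof}
Write $\pi=\pi_s$. By \eqref{Q1} we have $\pi\star s=\delta^2s$, and hence $\pi\star\pi=\delta^2\pi$. So $\pi$ is a $*$-homomorphism by Lemma~\ref{lem:schwarz}. Using \eqref{eq:module},
\[
 s(xy)=\delta^{-2}\mu_D(\pi\otimes s)\big((x\otimes1)m^*(y)\big)=\delta^{-2}\pi(x)(\pi\star s)(y)=\pi(x)s(y),
\]
which is \eqref{L1}.

Put $u:=\delta^2s(1)$. Then $s(y)=\delta^{-2}\pi(y)u$ and $s^*(x)=\delta^{-2}u^*\pi(x)$, so
\begin{equation}\label{eq:ss}
 s^*(x)s(y)=\delta^{-4}u^*\pi(xy)u .
\end{equation}
Since $mm^*=\delta^2\id$, it follows that $(s^*\star s)(x)=\delta^{-2}u^*\pi(x)u$. Thus \eqref{Q2} says that
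\begin{equation}\label{eq:stinespring}
 u^*\pi(x)u=\pi(A(x))\qquad(x\in B).
\end{equation}
Substituting this into \eqref{eq:ss} gives \eqref{L2}.

Finally, $\pi(1)s(y)=s(y)$ by \eqref{L1}. By \eqref{L2}, $s(y)^*s(y)$ lies in $\pi(B)$, which has unit $\pi(1)$. Hence $z:=s(y)-s(y)\pi(1)$ satisfies $z^*z=0$, and $s(y)\pi(1)=s(y)$.
\end{proof}

Combining this with Theorem~\ref{thm:BHINW} shows that the ideal in \cite[Corollary 3.7]{BHINW23} is zero.

\begin{corollary}\label{cor:iso}
If $A$ is completely positive and $\cG$ has no quantum sources, then the canonical surjection $\cO(\cG)\to\cO_{E_\cG}$ is an isomorphism.
\end{corollary}

\begin{corollary}\label{cor:q}
For any directed quantum graph, $q\colon\FO(\cG)\to\cO(\cG)$ is an isomorphism if and only if $\|\pi_s(1)\|\leq1$ for every free family $s$.
\end{corollary}
\begin{proof}
The condition is clearly necessary. If it holds, then by Theorem~\ref{thm:local} the universal free family satisfies \eqref{Q3} in $\FO(\cG)$, and so it induces an inverse of $q$.
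\end{proof}

\begin{remark}\label{rem:HIN}
The paper \cite{HIN25} (we refer to the arXiv version) uses the same definitions. It asserts that $\cO(\cG)\to\cO_{E_\cG}$ is not injective when $\cG$ has a quantum sink and no quantum sources and $\cO_{E_\cG}$ is simple. This is incompatible with Corollary~\ref{cor:iso}. The assertion is deduced from a surjection of $\cO(\cG)$ onto the relative Cuntz--Pimsner algebra $\cO(K,E_\cG)$, where $K$ is the proper ideal generated by $A(B)$.

The difficulty lies in the unit. Let $(\sigma,t)$ be the representation of $E_\cG$ that generates $\cO(K,E_\cG)$, let $\varphi$ be the left action, and let $\psi_t$ be the induced representation of the compact operators on $E_\cG$. The free family $s(x)=\delta^{-1}t(x\cdot\epsilon_\cG)$ has $\pi_s=\psi_t\varphi$, by \cite[Theorem 2.12]{BHINW23}. Since $\sigma(x)\psi_t(\varphi(1))=\psi_t(\varphi(x))$, the equality $\pi_s(1)=1$ would make $(\sigma,t)$ covariant on all of $B$, which it is not. So $s$ generates a subalgebra with the smaller unit $\pi_s(1)$, and the induced map $\cO(\cG)\to\cO(K,E_\cG)$ is not surjective.

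A classical example shows the same thing. Let $B=\bC^3$ and $A(1_a)=1_1+1_2$ for $a=1,2,3$. There is a sink and no source, and $\cO_{E_\cG}$ is Morita equivalent to $\cO_2$. But the quantum Cuntz--Krieger families are ordinary Cuntz--Krieger families, which are local because their range projections are orthogonal. These comments do not concern the simplicity criteria of \cite{HIN25}.
\end{remark}

\section{Quantum Cuntz--Krieger algebras of arbitrary quantum graphs}\label{sec:general}

\subsection{The core of a quantum graph}

Equation \eqref{eq:stinespring} shows that $\pi_sA$ is completely positive even if $A$ is not. This forces $\pi_s$ to vanish on certain blocks, which we now identify.

\begin{definition}
A set $U\subset\{1,\dots,d\}$ is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
 \item $A_{ab}$ is completely positive for all $a$ and all $b\in U$;
 \item $A_{ab}=0$ for all $a\notin U$ and $b\in U$;
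 \item for every $a\in U$ there is $b\in U$ with $A_{ab}\neq0$.
\end{enumerate}
A union of admissible sets is admissible, so there is a largest admissible set $V$. If $V\neq\emptyset$, the \emph{core} of $\cG$ is $\cG_0=(B_0,\psi_0,A_0)$, where
\[
 B_0=\bigoplus_{a\in V}B_a,\qquad \psi_0=\psi(1_{B_0})^{-1}\psi|_{B_0},\qquad A_0(x)=1_{B_0}A(x).
\]
\end{definition}

Put $\lambda=\psi(1_{B_0})$. Then $\psi_0$ is a $\delta_0$-form with $\delta_0^2=\lambda\delta^2$, and its adapted matrix units are the $\lambda f^{(a)}_{ij}$. So for $a\in V$ the normalized matrix $\delta^{-2}[\theta]_a$ is the same whether it is computed for $\psi$ or for $\psi_0$. The normalized matrices of $A_0$ are therefore the images of those of $A$ under the quotient map $B\to B_0$, and are idempotent. Thus $\cG_0$ is a directed quantum graph. By (a) and (c), $A_0$ is completely positive and $\cG_0$ has no quantum sources. Moreover, $\cG_0=\cG$ exactly when $\cG$ has these two properties.

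\begin{theorem}\label{thm:core}
Let $\cG$ be any directed quantum graph. If $V=\emptyset$, then $\cO(\cG)=0$. Otherwise
\[
 \cO(\cG)\cong\cO(\cG_0)\cong\cO_{E_{\cG_0}}.
\]
\end{theorem}
\begin{proof}
Let $s$ be a quantum Cuntz--Krieger family, so that $\pi=\pi_s$ is a $*$-homomorphism, and put
\[
 U:=\{a:\pi(1_a)\neq0\}=\{a:S_a\neq0\}.
\]
We claim that $U$ is admissible. By \eqref{eq:stinespring},
\[
 \pi(A_{ab}(x))=\pi(1_b)u^*\pi(x)u\,\pi(1_b)\qquad(x\in B_a).
\]
The right side is completely positive in $x$, and it vanishes if $a\notin U$. Since $\pi$ is injective on $B_b$ for $b\in U$, we obtain (a) and (b). If $a\in U$, then $[\pi A]_a=\delta^2S_a^*S_a\neq0$, which gives (c).

Hence $S_a=0$ for all $a\notin V$, which settles the case $V=\emptyset$. Now take any matrices $(S_a)_{a\in V}$ over $D$, and set $S_a=0$ for $a\notin V$. The map $\pi$ defined by $\delta^{-2}[\pi]_a=S_aS_a^*$ vanishes on the blocks outside $V$, and its restriction to $B_0$ is the corresponding map for $\cG_0$. So \eqref{Q1} and \eqref{Q3} are the same conditions for $\cG$ and for $\cG_0$, and so is \eqref{Q2} on the blocks $a\in V$. On a block $a\notin V$, both sides of \eqref{Q2} vanish by (b). Therefore $\cO(\cG)\cong\cO(\cG_0)$, and Corollary~\ref{cor:iso} applies to $\cG_0$.
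\end{proof}

The core cannot be omitted from the statement. For $B=\bC$ and $A=0$ one has $\cO(\cG)=0$ and $\cO_{E_\cG}=\bC$.

\subsection{A classical model}\label{subsec:model}

After replacing $\cG$ by its core, we assume in this subsection that $A$ is completely positive and that there are no quantum sources. Let $n_{ab}$ be the Kraus rank of $A_{ab}$, that is, the rank of its Choi matrix. Let $\Gamma$ be the graph with vertex set $V$ and $n_{ab}$ edges from $b$ to $a$. Every vertex of $\Gamma$ receives an edge. Choose Kraus decompositions
\[
 A_{ab}(x)=\sum_{\alpha\colon b\to a}K_\alpha xK_\alpha^*,
\]
with linearly independent $K_\alpha$ for each pair $(a,b)$, and put
\[
 W_\alpha:=\rho_a^{-1/2}K_\alpha^{\mathsf T}\rho_b^{1/2}\in M_{N_a\times N_b}(\bC),\qquad
 \omega_b(X):=\delta^{-2}\Tr(\rho_b^{-1}X).
\]
Each $\omega_b$ is a faithful state on $M_{N_b}(\bC)$. The orthogonality relation in the next lemma is known (see \cite[Proposition 3.30]{Wa24} and \cite{KW24}), and we include a proof in our normalization.

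\begin{lemma}\label{lem:kraus}
For every linear map $\theta\colon B\to D$ one has $[\theta A]_a=\sum_{r(\alpha)=a}W_\alpha[\theta]_{o(\alpha)}W_\alpha^*$. For edges $\alpha,\beta\colon b\to a$ one has $\omega_b(W_\alpha^*W_\beta)=\delta_{\alpha=\beta}$.
\end{lemma}
\begin{proof}
The first claim follows from $K_\alpha f^{(a)}_{ij}K_\alpha^*=\sum_{k,l}(W_\alpha)_{ik}\overline{(W_\alpha)_{jl}}f^{(b)}_{kl}$. Let $\Phi=[f^{(b)}_{kl}]_{k,l}\in M_{N_b}(B)$. By \eqref{eq:units}, $\Phi X\Phi=\delta^2\omega_b(X)\Phi$ for every scalar matrix $X$. The $B_b$-component of $[A]_a^2=\delta^2[A]_a$ therefore reads
\[
 \sum_{\alpha,\beta\colon b\to a}\omega_b(W_\alpha^*W_\beta)\,W_\alpha\Phi W_\beta^*=\sum_{\alpha\colon b\to a}W_\alpha\Phi W_\alpha^* .
\]
The elements $W_\alpha\Phi W_\beta^*$ are linearly independent, because their arrays of coefficients are the tensors $W_\alpha\otimes\overline{W_\beta}$. This proves the second claim.
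\end{proof}

Thus a free family is the same as a tuple of partial isometries $S_a\in M_{N_a}(D)$ with
\begin{equation}\label{eq:free}
 S_a^*S_a=\sum_{r(\alpha)=a}W_\alpha P_{o(\alpha)}W_\alpha^* .
\end{equation}
To turn these into Cuntz--Krieger relations we use the following notion, which has the form of the Knill--Laflamme conditions in quantum error correction \cite{KL97}.

\begin{definition}
Let $p=(p_a)$ be mutually orthogonal projections in $D$. A \emph{frame} for $p$ is a family of columns $v_a\in M_{N_a\times1}(D)$ such that $v_a^*v_a=p_a$ and
\[
 v_{o(\alpha)}^*W_\alpha^*W_\beta v_{o(\beta)}=\delta_{\alpha=\beta}\,p_{o(\alpha)}\qquad\text{whenever }r(\alpha)=r(\beta).
\]
\end{definition}

\begin{lemma}\label{lem:frame}
Let $v$ be a frame for $p$. The formulas
\[
 S_a=\sum_{r(\alpha)=a}v_at_\alpha v_{o(\alpha)}^*W_\alpha^*,\qquad
 t_\alpha=v_{r(\alpha)}^*S_{r(\alpha)}W_\alpha v_{o(\alpha)}
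\]
are mutually inverse bijections between the Cuntz--Krieger $\Gamma$-families with vertex projections $p$ and the free families with $S_aS_a^*=v_av_a^*$ for all $a$.
\end{lemma}
\begin{proof}
Let $L_a$ be the matrix with columns $W_\alpha v_{o(\alpha)}$, and let $T_a$ be the row with entries $t_\alpha$, where $r(\alpha)=a$. Since $L_a^*L_a=\diag(p_{o(\alpha)})$, both $L_a$ and $v_a$ are partial isometries. The Cuntz--Krieger relations say that
\[
 T_aT_a^*=v_a^*v_a,\qquad T_a^*T_a=L_a^*L_a .
\]
By \eqref{eq:free}, the conditions on the free family say that
\[
 S_aS_a^*=v_av_a^*,\qquad S_a^*S_a=L_aL_a^* .
\]
The maps $T_a\mapsto v_aT_aL_a^*$ and $S_a\mapsto v_a^*S_aL_a$ are inverse bijections between the solutions of these two systems.
\end{proof}

Given a $*$-homomorphism $\pi\colon B\to D$, put $p_a=\pi(e^{(a)}_{11})$, and let $v^\pi_a$ be the column with entries $\delta^{-1}\rho_{a,i}^{-1/2}\pi(e^{(a)}_{i1})$. Multiplying out gives
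\begin{equation}\label{eq:standard}
 v^\pi_a(v^\pi_a)^*=\delta^{-2}[\pi]_a,\qquad
 (v_b^\pi)^*Xv^\pi_c=\delta_{b=c}\,\omega_b(X)\,p_b\quad(X\in M_{N_b\times N_c}(\bC)).
\end{equation}
So $v^\pi$ is a frame, by Lemma~\ref{lem:kraus}.

Let $\Gamma^+$ be obtained from $\Gamma$ by adding, for each $a\in V$ and $2\leq i\leq N_a$, a new vertex $(a,i)$ and one edge from $a$ to $(a,i)$.

\begin{theorem}\label{thm:graph}
Let $\cG$ be any directed quantum graph with $V\neq\emptyset$, and form $\Gamma$ and $\Gamma^+$ from its core. Put $N=\max_{a\in V}N_a$ and $Q=\sum_{a\in V}\sum_{i=1}^{N_a}e_{ii}\otimes p_a\in M_N\otimes C^*(\Gamma)$. Then
\[
 \cO(\cG)\cong C^*(\Gamma^+)\cong Q\big(M_N\otimes C^*(\Gamma)\big)Q .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:core} we may assume that $\cG=\cG_0$. By Theorem~\ref{thm:local} and \eqref{eq:standard}, a quantum Cuntz--Krieger family in $D$ is the same as a unital $*$-homomorphism $\pi\colon B\to D$ together with a free family satisfying $S_aS_a^*=v_a^\pi(v_a^\pi)^*$. By Lemma~\ref{lem:frame}, this is the same as a unital $*$-homomorphism $\pi$ together with a Cuntz--Krieger $\Gamma$-family satisfying $p_a=\pi(e^{(a)}_{11})$. Assigning $\pi(e^{(a)}_{ii})$ to the vertex $(a,i)$ and $\pi(e^{(a)}_{i1})$ to the edge into it, we identify these data with the Cuntz--Krieger $\Gamma^+$-families whose vertex projections sum to $1$. All these bijections are given in both directions by $*$-polynomials that do not depend on $D$. Hence $\cO(\cG)\cong C^*(\Gamma^+)$.

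Let $(\pi,p,t)$ be the universal data in $\cO(\cG)$, and let $\iota\colon C^*(\Gamma)\to\cO(\cG)$ be induced by $(p,t)$. By the first paragraph there is a unital $*$-homomorphism
\[
 \kappa\colon\cO(\cG)\to Q(M_N\otimes C^*(\Gamma))Q,\qquad
 \kappa(\pi(e^{(a)}_{ij}))=e_{ij}\otimes p_a,\quad \kappa(\iota(x))=e_{11}\otimes x.
\]
The corner is the direct sum of the subspaces $e_{ij}\otimes p_aC^*(\Gamma)p_b$ with $i\leq N_a$ and $j\leq N_b$. On these subspaces, the formula $e_{ij}\otimes x\mapsto\pi(e^{(a)}_{i1})\iota(x)\pi(e^{(b)}_{1j})$ defines a $*$-homomorphism. It is inverse to $\kappa$ on generators, so $\kappa$ is an isomorphism.
\end{proof}

The projection $Q$ dominates $e_{11}\otimes1$, so it is full. Hence $\cO(\cG)$ is Morita equivalent to $C^*(\Gamma)$, and $\iota$ and $\kappa$ give mutually inverse $KK$-equivalences. We can now apply the standard results on nuclearity, simplicity and $K$-theory of graph algebras \cite[Chapters 4 and 7]{Ra05}.

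\begin{corollary}\label{cor:K}
For every directed quantum graph, $\cO(\cG)$ is nuclear. If $V\neq\emptyset$ and $n=[n_{ab}]_{a,b\in V}$, then
\[
 K_0(\cO(\cG))\cong\coker(1-n^{\mathsf T}),\qquad K_1(\cO(\cG))\cong\ker(1-n^{\mathsf T}),
\]
where $1-n^{\mathsf T}$ acts on $\bZ^V$, and $[1]$ is the class of $(N_a)_{a\in V}$. The algebra is simple if and only if $\Gamma$ is cofinal and each of its cycles has an entry.
\end{corollary}

\section{Free quantum Cuntz--Krieger algebras}\label{sec:free}

We now drop \eqref{Q3} and study $q\colon\FO(\cG)\to\cO(\cG)$. Throughout this section $A$ is completely positive and $\cG$ has no quantum sources. We keep the notation of Section~\ref{subsec:model}.

\subsection{Balanced quantum graphs}

\begin{definition}
We call $\cG$ \emph{balanced} if one can choose the Kraus operators, and numbers $c_\alpha>0$, so that
\[
 \sum_{\alpha\colon b\to a}c_\alpha W_\alpha^*W_\alpha=1\qquad\text{whenever }n_{ab}>0 .
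\]
\end{definition}

Applying $\omega_b$ shows that $\sum_{\alpha\colon b\to a}c_\alpha=1$. The trivial quantum graph $A=\id$ is balanced for every $\psi$. If $\psi$ is tracial, then $\sum_{\alpha\colon b\to a}W_\alpha^*W_\alpha$ is a positive multiple of $A_{ab}(1_a)^{\mathsf T}$, so $\cG$ is balanced whenever $A$ preserves the center of $B$. This covers classical graphs, their amplifications, and the quantum graphs on $(M_N(\bC),\mathrm{tr})$ with $A(1)\in\bC1$, in particular the regular ones.

For classical graphs and their amplifications, the $KK$-class of $\FO(\cG)$ was found in \cite[Sections 2 and 5]{BEVW22}. The homotopy below adapts the rotation argument used there, which goes back to Cuntz's work on free products.

\begin{theorem}\label{thm:balanced}
Let $\cG$ be balanced. Then:
\begin{enumerate}[label=(\arabic*)]
 \item $q$ is a $KK$-equivalence.
 \item $q$ is an isomorphism if and only if, for all $b$ and $c$, the space
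 \[
  \cX_{bc}:=\operatorname{span}\{W_\alpha^*W_\beta: r(\alpha)=r(\beta),\ o(\alpha)=b,\ o(\beta)=c\}
 \]
 is all of $M_{N_b\times N_c}(\bC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $s$ be the universal free family, and let $R_a$ be the block row with entries $W_\alpha P_{o(\alpha)}$, where $r(\alpha)=a$. By \eqref{eq:free}, $R_aR_a^*$ is a projection. So $R_a^*R_a$ is a subprojection of $\diag(P_{o(\alpha)})$. The difference of these two projections is positive, and its diagonal block at $\alpha\colon b\to a$ is $P_b-P_bW_\alpha^*W_\alpha P_b$. For fixed $b$, the sum of these blocks with weights $c_\alpha$ is zero. Hence all the diagonal blocks vanish, and so does the difference. That is,
\begin{equation}\label{eq:KL}
 P_{o(\alpha)}W_\alpha^*W_\beta P_{o(\beta)}=\delta_{\alpha=\beta}\,P_{o(\alpha)}\qquad\text{whenever }r(\alpha)=r(\beta).
\end{equation}
Put $\ell=\sum_aN_a$, and index the rows and columns of $M_\ell$ by the pairs $(a,i)$.

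\medskip\noindent\textbf{(1):} Fix one such pair and call it $0$. In $D=M_\ell\otimes\FO(\cG)$, let $\tilde p_a$ be $P_a$ placed in the diagonal block $(a,a)$. Let $v_a\in M_{N_a\times1}(D)$ have entries $e_{0,(a,i)}\tilde p_a$. For a scalar matrix $X$, the element $v_b^*Xv_c$ is $P_bXP_c$ placed in block $(b,c)$. By \eqref{eq:KL}, $v$ is a frame for $\tilde p$. Moreover $(v_av_a^*)_{ij}=e_{00}\otimes(P_a)_{ij}$. Lemma~\ref{lem:frame}, applied to the free family $e_{00}\otimes s$, gives a Cuntz--Krieger family $(\tilde p,\tilde t)$ and hence a $*$-homomorphism $\phi\colon C^*(\Gamma)\to D$. For $\alpha\colon b\to a$, the element $\tilde t_\alpha$ is $P_aS_aW_\alpha P_b$ placed in block $(a,b)$.

Let $\pi,t,\iota,\kappa$ be as in the proof of Theorem~\ref{thm:graph}. Applied entrywise, $q$ sends $P_a$ to $v^\pi_a(v^\pi_a)^*$ and $P_aS_aW_\alpha P_b$ to $v_a^\pi t_\alpha(v_b^\pi)^*$. Stack the columns $v_a^\pi$ into one column $u$ of length $\ell$. Then $u^*u=\iota(1)$ and $(\id\otimes q)\phi=u\,\iota(\cdot)\,u^*$. So $[q]\circ[\phi]=[\iota]$ in $KK$, and $[q]$ has a right inverse.

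Next consider the two $*$-homomorphisms
\[
 \chi=(\id\otimes\phi)\kappa q,\qquad \chi'=e_{11}\otimes e_{00}\otimes\id
\]
from $\FO(\cG)$ to $M_N\otimes D$. Both arise through Lemma~\ref{lem:frame} from the Cuntz--Krieger family $e_{11}\otimes(\tilde p,\tilde t)$. The first uses the frame $w=(\id\otimes\phi)\kappa(v^\pi)$, and the second uses $w'=e_{11}\otimes v$. For $0\leq\tau\leq1$, the columns
\[
 \sqrt{1-\tau}\;e_{11}\otimes w_a+\sqrt\tau\;e_{21}\otimes w'_a
\]
over $M_2\otimes M_N\otimes D$ form a frame for $e_{11}\otimes e_{11}\otimes\tilde p$, since the cross terms vanish. Together with the family $e_{11}\otimes e_{11}\otimes(\tilde p,\tilde t)$, they give a continuous path of free families, and so a homotopy from $e_{11}\otimes\chi$ to $e_{22}\otimes\chi'$. Therefore $[\phi]\circ[\kappa]\circ[q]=1$, and $[q]$ also has a left inverse.

\medskip\noindent\textbf{(2):} Suppose that every $\cX_{bc}$ is the full matrix space. By \eqref{eq:KL} and Lemma~\ref{lem:kraus},
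\begin{equation}\label{eq:PXP}
 P_bXP_c=\delta_{b=c}\,\omega_b(X)P_b\qquad\text{for all }b,c\text{ and }X\in M_{N_b\times N_c}(\bC).
\end{equation}
Taking $X=e_{jk}$ gives $\pi_s(f^{(b)}_{ij})\pi_s(f^{(c)}_{kl})=\pi_s(f^{(b)}_{ij}f^{(c)}_{kl})$. So $\pi_s$ is a $*$-homomorphism, and Corollary~\ref{cor:q} applies.

Conversely, suppose that the self-adjoint subspace $\cX=\bigoplus_{b,c}\cX_{bc}$ of $M_\ell$ is proper. Then so is $\cX'=\cX+\operatorname{span}\{1_b: b\in V\}$. Indeed, if every vertex emits an edge, then $\cX'=\cX$ because $\cG$ is balanced. If $b$ emits no edge, then there is a vertex $c\neq b$, and $\cX_{bc}=0$.

The positive functional $\omega(X)=\sum_b\omega_b(X_{bb})$ on $M_\ell$ is faithful. A small self-adjoint perturbation therefore gives a positive functional $\omega'\neq\omega$ that agrees with $\omega$ on $\cX'$. Choose vectors $\xi_{b,i}\in\bC^\ell$ with $\xi_{b,i}^*\xi_{c,j}=\omega'(e_{(b,i),(c,j)})$. Take a Cuntz--Krieger family on $\cH=\ell^2$ in which every $p_b$ has infinite rank, and operators $u_b$ with $u_b^*u_b=p_b$ and $u_bu_b^*=1$. Identifying $\bC^\ell\otimes\cH$ with $\cH$, define $(v_b)_ih=\xi_{b,i}\otimes u_bh$. Then
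\[
 v_b^*Xv_c=\omega'(X)\,u_b^*u_c\qquad(X\in M_{N_b\times N_c}(\bC)\subset M_\ell),
\]
so $v$ is a frame. Lemma~\ref{lem:frame} gives a free family $s'$ with $P_b=v_bv_b^*$. If $q$ were injective, then $\pi_{s'}$ would be a $*$-homomorphism, and \eqref{eq:PXP} would hold by \eqref{eq:standard}. Multiplying \eqref{eq:PXP} by $v_b^*$ on the left and $v_c$ on the right, and using $u_b^*u_c\neq0$, we would get $\omega'=\omega$, a contradiction.
\end{proof}

\subsection{Undecidability}

A \emph{hypergraph} $H=(X,\cC)$ is a nonempty finite set $X$ with a family $\cC$ of subsets covering $X$. A \emph{representation} of $H$ in a unital C*-algebra is a family of projections $(p_x)_{x\in X}$ with $\sum_{x\in C}p_x=1$ for all $C\in\cC$. We encode these relations in a quantum graph $\cG_H$.

Let $\Omega$ consist of two symbols $x^-,x^+$ for each $x\in X\sqcup\{0\}$. Put $N=|\Omega|$, and number the elements of $\Omega$ from $1$ to $N$ so that $0^-$ has index $1$. Let $\cI$ consist of the following proper subsets of $\Omega$:
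\[
 \{x^-,x^+\}\quad(x\in X\sqcup\{0\}),\qquad\qquad \{x^-:x\in C\}\cup\{0^+\}\quad(C\in\cC).
\]
Let $\Xi\subset\bC^N$ be the finite set of unit vectors of the following three types:
\begin{enumerate}[label=(\roman*)]
 \item the vectors with all entries in $N^{-1/2}\{\pm1,\pm\mathrm i\}$;
 \item the standard basis vectors at the points $x^-$, for $x\in X\sqcup\{0\}$;
 \item the normalized indicator vectors of the sets in $\cI$ and of their complements.
\end{enumerate}
Give $B=M_N(\bC)\oplus\bC^\Xi$ its tracial $\delta$-form. Then $\delta^2=\dim B$, and the adapted matrix units are $\delta^2N^{-1}e_{ij}$ and $\delta^21_\xi$. With $z=\sum_{\xi\in\Xi}1_\xi$, define
\[
 A(x)=Ne_{11}xe_{11}\quad(x\in M_N(\bC)),\qquad A(1_\xi)=\xi\xi^*+z\quad(\xi\in\Xi).
\]
The matrices $\delta^{-2}[A]_a$ are the nonzero projections $e_{11}\otimes e_{11}$ and $\xi\xi^*+z$. So $\cG_H=(B,\psi,A)$ is a quantum graph without quantum sources, and $A$ is completely positive. The coefficients of $A$ in the standard matrix units lie in $\mathbb Q(\mathrm i)$ and are computable from $H$.

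In a free family, \eqref{Q2} forces the matrix attached to $M_N(\bC)$ to vanish outside its first column. Write the entries of that column as $N^{-1/2}y_i$, and put $y(\xi)=\sum_i\xi_iy_i$. Then $\pi_s(e_{ij})=y_iy_j^*$ and $\pi_s(1_\xi)=S_\xi S_\xi^*$. With $Z=\sum_{\xi}S_\xi S_\xi^*$, a free family is thus a collection of elements $y_i$, $S_\xi$ such that
\begin{align}
 g:=y_1y_1^*=\frac1N\sum_iy_i^*y_i\quad&\text{is a projection},\label{eq:H1}\\
 S_\xi^*S_\xi=y(\xi)y(\xi)^*+Z\quad&\text{is a projection for every }\xi\in\Xi.\label{eq:H2}
\end{align}

\begin{proposition}\label{prop:H}
Let $H$ be a hypergraph, and consider $q\colon\FO(\cG_H)\to\cO(\cG_H)$.
\begin{enumerate}[label=(\arabic*)]
 \item If $H$ has no representation in a nonzero unital C*-algebra, then $q$ is an isomorphism.
 \item If $H$ has a representation in a unital C*-algebra with a tracial state, then $q$ is not surjective on $K_1$.
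\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{(1):} Consider a free family in $D$. By \eqref{eq:H2}, $Z$ is a sum of projections with $\|Z\|\leq1$, so it is a projection. Again by \eqref{eq:H2}, $y(\xi)y(\xi)^*$ is then a projection orthogonal to $Z$. Since $\Xi$ spans $\bC^N$, we get $Zy_i=0$ for all $i$. By \eqref{eq:H1}, $y_i=y_ig$. Hence
\[
 y(\xi)^*y(\xi)=\sum_{i,j}\overline{\xi_i}\xi_j\,y_i^*y_j
\]
is a subprojection of $g$ for every $\xi\in\Xi$.

The average of these projections over the vectors of type (i) is $g$, so each of them equals $g$. The functions $\xi\mapsto N\overline{\xi_i}\xi_j$ with $i\neq j$ are distinct nontrivial characters of the group $\bZ_4^N$ that parametrizes these vectors. Therefore $y_i^*y_j=0$ for $i\neq j$.

Put $h_i=y_i^*y_i$. The vectors of type (ii) show that $h_{x^-}=g-p_x$ for projections $p_x\leq g$. For $I\in\cI$, the vectors of type (iii) show that the averages of $h_i$ over $I$ and over $\Omega\setminus I$ are at most $g$. The average over $\Omega$ is $g$, so both of them equal $g$. For the two kinds of sets in $\cI$, this says that
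\[
 h_{x^+}=g+p_x\quad(x\in X\sqcup\{0\}),\qquad \sum_{x\in C}p_x=p_0\quad(C\in\cC).
\]
Thus $(p_x)_{x\in X}$ is a representation of $H$ in $p_0Dp_0$. By hypothesis $p_0=0$, and so every $p_x$ is zero. Now $y_i^*y_j=\delta_{i=j}\,g$, and $\pi_s(1)=\sum_iy_iy_i^*+Z$ is a projection. Corollary~\ref{cor:q} applies.

\medskip\noindent\textbf{(2):} Take an extremal trace on the C*-algebra generated by the given projections. Its GNS construction yields a representation of $H$ in a finite factor $M$ with separable predual. Let $\cM=M\,\overline\otimes\,B(\ell^2)$, and let $\cJ$ be the norm closed ideal generated by its finite projections. All infinite projections of $\cM$ are equivalent.

Choose mutually orthogonal infinite projections $g_i$ ($i\in\Omega$) and $z_\xi$ ($\xi\in\Xi$) with sum $1$, and put $g=g_1$. Choose a finite projection $p_0\leq g$ with $p_0\cM p_0\cong M$, and let $(p_x)_{x\in X}$ be a representation of $H$ in this corner. Put $h_{x^\pm}=g\pm p_x$ for $x\in X\sqcup\{0\}$. The support of each $h_i$ is infinite, so there is a partial isometry $w_i$ from this support onto $g_i$. Set $y_i=w_ih_i^{1/2}$.

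Then $y_i^*y_j=\delta_{i=j}h_i$ and $y_1=w_1$, so \eqref{eq:H1} holds. The element $y(\xi)^*y(\xi)=\sum_i|\xi_i|^2h_i$ equals $g$ for $\xi$ of type (i) or (iii), and equals some $g-p_x$ for $\xi$ of type (ii). So $y(\xi)y(\xi)^*+\sum_\eta z_\eta$ is an infinite projection. Let $S_\xi$ be a partial isometry from it onto $z_\xi$. Then \eqref{eq:H2} holds, and we obtain a $*$-homomorphism $\chi\colon\FO(\cG_H)\to\cM$. Modulo $\cJ$ we have
\[
 \pi_s(1)=\sum_iw_ih_iw_i^*+\sum_\xi z_\xi\equiv1 .
\]
Hence there is a unital $*$-homomorphism $\bar\chi\colon\cO(\cG_H)\to\cM/\cJ$ such that $\bar\chi q$ is $\chi$ followed by the quotient map.

Let $Y$ be the generator $y_1$ of $\cO(\cG_H)$. By Theorem~\ref{thm:local}, \eqref{L2} holds in that algebra, and at $x=y=e_{11}$ it gives $Y^*Y=YY^*$. So $U=Y+1-YY^*$ is unitary. Its image $\bar\chi(U)$ lifts to the coisometry $w_1+1-g$, whose kernel projection is $p_0$. The index map therefore sends $\bar\chi_*[U]$ to $[p_0]\in K_0(\cJ)$. This class is nonzero, because the semifinite trace of $\cM$ induces a homomorphism $K_0(\cJ)\to\mathbb R$ that is positive on $[p_0]$. Thus $\bar\chi_*[U]$ does not come from $K_1(\cM)$, and $[U]$ is not in the image of $q_*$.
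\end{proof}

Consider a finite linear system $\sum_{j\in I_k}x_j=b_k$ over $\bZ_2$. Its \emph{solution group} \cite{CLS17} has generators $\gamma_j$ and $J$. The relations say that $\gamma_j^2=J^2=1$, that $J$ is central, and that for each $k$ the $\gamma_j$ with $j\in I_k$ commute and have product $J^{b_k}$. Slofstra \cite{Sl20} proved that no algorithm decides, given the system, whether $J=1$. The passage from linear systems to hypergraphs in the next proof follows Fritz \cite{Fr16}.

\begin{theorem}\label{thm:undecidable}
Consider the quantum graphs without quantum sources for which $\psi$ is tracial and $A$ is completely positive with coefficients in $\mathbb Q(\mathrm i)$. No algorithm decides, given such a $\cG$, whether $q\colon\FO(\cG)\to\cO(\cG)$ is an isomorphism. Likewise, no algorithm decides whether $q$ is a $KK$-equivalence.
\end{theorem}
\begin{proof}
Given a linear system, let $X$ be the set of pairs $(k,\sigma)$ such that $\sigma\in\bZ_2^{I_k}$ solves the $k$th equation. After adding an equation $x=0$ in a new variable, we may assume that $X\neq\emptyset$. Let $\cC$ consist of the sets $\{(k,\sigma)\in X\}$ for each fixed $k$, together with the sets
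\[
 \{(k,\sigma)\in X:\sigma_j=0\}\cup\{(l,\sigma)\in X:\sigma_j=1\}\qquad(k\neq l,\ j\in I_k\cap I_l).
\]

Suppose that $H=(X,\cC)$ has a representation in a nonzero unital C*-algebra. The self-adjoint unitary $\sum_\sigma(-1)^{\sigma_j}p_{(k,\sigma)}$ is then the same for all $k$ with $j\in I_k$. Send $\gamma_j$ to this unitary, or to $1$ if there is no such $k$, and send $J$ to $-1$. This respects the relations of the solution group, so $J\neq1$.

Conversely, if $J\neq1$, then $e=(1-J)/2$ is a nonzero central projection in the group von Neumann algebra. The joint spectral projections of the commuting families $(e\gamma_j)_{j\in I_k}$ form a representation of $H$ in the corner cut down by $e$, which has a tracial state.

By Proposition~\ref{prop:H}, the map $q$ for $\cG_H$ is an isomorphism if $J=1$, and is not a $KK$-equivalence if $J\neq1$. Both claims now follow from Slofstra's theorem.
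\end{proof}

\section{Examples}\label{sec:examples}

In this section $\cO_1$ denotes $C(\bT)$.

\subsection{Complete quantum graphs}

The complete quantum graph $K=K(B,\psi)$ has $A(x)=\delta^2\psi(x)1$. For $\delta^2\in\mathbb N$, the following is \cite[Theorem 4.5]{BEVW22}.

\begin{theorem}
For every $\delta$-form $\psi$ on $B$, one has $\FO(K)\cong\cO(K)\cong\cO_{\dim B}$.
\end{theorem}
\begin{proof}
Since $\psi(f^{(a)}_{ij})=\delta_{i=j}$, relation \eqref{Q2} reads $S_a^*S_a=1\otimes\pi_s(1)$. So $\pi_s(1)$ is a projection for every free family. By Corollaries~\ref{cor:q} and~\ref{cor:iso}, $\FO(K)\cong\cO(K)\cong\cO_{E_K}$. The last algebra is $\cO_{\dim B}$ by \cite[Proposition 4.1]{BHINW23}.
\end{proof}

\subsection{Quantum graphs on a matrix algebra}

If $B$ has one block and $V\neq\emptyset$, then $\Gamma$ has one vertex and $Q=1$. Theorems~\ref{thm:core} and~\ref{thm:graph} give the following.

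\begin{corollary}\label{cor:matrix}
Let $\cG=(M_N(\bC),\psi,A)$ be a directed quantum graph. If $A$ is completely positive of Kraus rank $n\geq1$, then $\cO(\cG)\cong M_N(\bC)\otimes\cO_n$. Otherwise $\cO(\cG)=0$.
\end{corollary}

For the dephasing graph one has $n=N$, so $\cO(\cG)\cong M_N(\bC)\otimes\cO_N\cong\cO_N$. Ismert \cite{Is26} proved this for the local algebra.

\subsection{A rank-one quantum graph}

Without the balancing condition, the free and unital algebras can differ in $K$-theory already on $M_2(\bC)$.

\begin{proposition}
Let $\cG=(M_2(\bC),\mathrm{tr},A)$ with $A(x)=2e_{11}xe_{11}$. Then $\cO(\cG)\cong M_2(\bC)\otimes C(\bT)$, while $\FO(\cG)$ is $KK$-equivalent to $\bC$.
\end{proposition}
\begin{proof}
The first claim is a case of Corollary~\ref{cor:matrix}. As in \eqref{eq:H1}, $\FO(\cG)$ is universal for elements $y_1,y_2$ such that $g=y_1y_1^*=\frac12(y_1^*y_1+y_2^*y_2)$ is a projection. Then $y_1^*y_1$ is a subprojection of $g$, so $h=2g-y_1^*y_1$ is invertible in the corner of $g$. Replacing $y_2$ by $w=y_2h^{-1/2}$, we see that $\FO(\cG)$ is universal for $y_1,w$ such that
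\[
 g=y_1y_1^*=w^*w\ \text{ is a projection},\qquad y_1g=y_1 .
\]

Let $\cT$ be the Toeplitz algebra, with generating isometry $T$. Define $j\colon\cT\to\FO(\cG)$ by $j(T)=y_1^*$, and $k\colon\FO(\cG)\to\cT$ by $k(y_1)=T^*$ and $k(w)=1$. Then $kj=\id$. For $w'\in\{w,g\}$ and $0\leq\tau\leq1$, the assignment
\[
 y_1\mapsto e_{11}\otimes y_1,\qquad w\mapsto\sqrt{1-\tau}\;e_{11}\otimes w'+\sqrt\tau\;e_{21}\otimes g
\]
defines a $*$-homomorphism $\FO(\cG)\to M_2\otimes\FO(\cG)$. The two paths start at $e_{11}\otimes\id$ and $e_{11}\otimes jk$, and they have the same endpoint. Hence $k$ is a $KK$-equivalence. Finally, $\cT$ is $KK$-equivalent to $\bC$.
\end{proof}

\begin{thebibliography}{BHINW23}

\bibitem[BEVW22]{BEVW22} M.~Brannan, K.~Eifler, C.~Voigt and M.~Weber, \emph{Quantum Cuntz--Krieger algebras}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 782--826.

\bibitem[BHINW23]{BHINW23} M.~Brannan, M.~Hamidi, L.~Ismert, B.~Nelson and M.~Wasilewski, \emph{Quantum edge correspondences and quantum Cuntz--Krieger algebras}, J. Lond. Math. Soc. \textbf{107} (2023), 886--913.

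\bibitem[Ch74]{Ch74} M.-D.~Choi, \emph{A Schwarz inequality for positive linear maps on C*-algebras}, Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem[CLS17]{CLS17} R.~Cleve, L.~Liu and W.~Slofstra, \emph{Perfect commuting-operator strategies for linear system games}, J. Math. Phys. \textbf{58} (2017), 012202.

\bibitem[Fr16]{Fr16} T.~Fritz, \emph{Quantum logic is undecidable}, arXiv:1607.05870.

\bibitem[HIN25]{HIN25} M.~Hamidi, L.~Ismert and B.~Nelson, \emph{Simplicity of Cuntz--Pimsner algebras of quantum graphs}, arXiv:2504.00980.

\bibitem[Is26]{Is26} L.~Ismert, \emph{Local quantum Cuntz--Krieger algebras of dephasing quantum graphs}, arXiv:2608.23520.

\bibitem[Ju26]{Ju26} L.~Junk, \emph{The quantum Cayley graphs of the Kac--Paljutkin quantum group}, arXiv:2610.08307.

\bibitem[KL97]{KL97} E.~Knill and R.~Laflamme, \emph{Theory of quantum error-correcting codes}, Phys. Rev. A \textbf{55} (1997), 900--911.

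\bibitem[KW24]{KW24} M.~Kumar and M.~Wasilewski, \emph{KMS states on quantum Cuntz--Krieger algebras}, arXiv:2412.07410.

\bibitem[MM06]{MM06} A.~E.~Marrero and P.~S.~Muhly, \emph{Cuntz--Pimsner algebras, completely positive maps and Morita equivalence}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1133--1135.

\bibitem[Pa02]{Pa02} V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem[Ra05]{Ra05} I.~Raeburn, \emph{Graph algebras}, CBMS Regional Conference Series in Mathematics 103, American Mathematical Society, 2005.

\bibitem[Sl20]{Sl20} W.~Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. \textbf{33} (2020), 1--56.

\bibitem[Wa24]{Wa24} M.~Wasilewski, \emph{On quantum Cayley graphs}, Doc. Math. \textbf{29} (2024), 1281--1317.

\end{thebibliography}

\end{document}
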